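# Globally optimal two-control quantum annealing at times independent of system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum annealing in which the driving and problem Hamiltonians have independent bounded controls. Holding both controls at their maximum, the "double bang", has been proposed as optimal whenever the time is too short to reach the target. We show that this fails in general, and we prove it for large classes of many-body problems at explicit times. For every Ising problem, the double bang is the unique global minimizer of the final energy when $T\le 1/(40\Lambda)$. Here $\Lambda$ is the largest of the field strengths and the spectral norm of the coupling matrix. This window is independent of the number of qubits, covers the Sherrington–Kirkpatrick spin glass, and is optimal in the worst case up to the constant. We also obtain a size-independent window for the ground-state probability of local problems, and exact optima for a teleportation protocol and the Ising ring.

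## I. INTRODUCTION

Limited coherence makes evolution time a central resource in quantum optimization. Quantum annealing [1], the quantum approximate optimization algorithm (QAOA) [2] and continuous-time quantum walks [3] all spend this time on a driving Hamiltonian and a problem Hamiltonian. They differ in the schedule that combines the two.

Optimal control theory has been used to compare these schedules. For a single control, Ref. [4] argued for bang-bang schedules, and Ref. [5] found that a smooth segment can appear between two bangs. Ref. [6] solved a one-qubit example and showed that the initial and final bangs follow if the control Hamiltonian is positive. It left open the problem of finding conditions that ensure this positivity at short times. Ref. [7] gave evidence that quantum walks outperform QAOA. Ref. [8] related QAOA to annealing for the disorder-averaged Sherrington–Kirkpatrick (SK) model.

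The closest work is that of Fernandes, de Lima and Castelano [9]. They considered two independent controls and stated that the double bang maximizes the fidelity whenever $T$ is below the time $T_c$ needed to reach the target. Their argument checks that the control Hamiltonian is constant, which is only a necessary condition. We know of no earlier proof of global optimality for general many-qubit problems at a time independent of their size.

In this paper we give such a proof. Section II establishes a sufficient condition for global optimality and a counterexample to the unrestricted statement of Ref. [9]. Section III contains the main result, for the energy of an arbitrary Ising problem. Section IV treats the ground-state probability. Section V compares the optimum with QAOA and answers the question of Ref. [6]. Section VI proves that the statement of Ref. [9] does hold for the teleportation example studied there.

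## II. SETUP OF THE CONTROL PROBLEM

Set $\hbar=1$. A finite-dimensional system starts in a ground state $\phi$ of $H_0$ and evolves under

$$H(t)=\varepsilon_0(t)H_0+\varepsilon_1(t)H_1 .$$

A *schedule* is a pair of measurable functions $\varepsilon_k:[0,T]\to[0,1]$, identified up to sets of measure zero. The *double bang* is $\varepsilon_0=\varepsilon_1=1$.

We write $A(t)$ for Heisenberg operators and $\langle A\rangle=\langle\phi|A|\phi\rangle$. The aim is to maximize $\mathcal J=\langle O(T)\rangle$, where $O$ is either $-H_1$ or a projector onto ground states of $H_1$.

The gradients of $\mathcal J$ are

$$\Phi_k(t)=\frac{\delta\mathcal J}{\delta\varepsilon_k(t)}=i\langle[H_k(t),O(T)]\rangle .$$

As in Refs. [5,6,9], their time derivatives involve a single function,

$$\xi(t)=-i\langle[K(t),O(T)]\rangle,\qquad K=i[H_0,H_1].$$

Indeed $\dot\Phi_0=\varepsilon_1\xi$ and $\dot\Phi_1=-\varepsilon_0\xi$. Moreover $\Phi_0(0)=0$ because $\phi$ is an eigenvector of $H_0$, and $\Phi_1(T)=0$ because $[H_1,O]=0$. Hence

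$$\Phi_0(t)=\int_0^t\varepsilon_1\xi\,ds,\qquad \Phi_1(t)=\int_t^T\varepsilon_0\xi\,ds. \tag{1}$$

These identities hold for every schedule, optimal or not.

**Criterion.** *If $\xi(t)>0$ for all $t$ and all schedules, the double bang is the unique global maximum of $\mathcal J$, and there is no other local maximum.*

To see this, take any other schedule and follow the segment $\varepsilon_k+\theta(1-\varepsilon_k)$, $0\le\theta\le1$. For $\theta>0$ both controls are positive, so Eq. (1) gives $\Phi_0,\Phi_1>0$ on $(0,T)$. Thus $\mathcal J$ increases strictly along the segment. In the same way, if $\xi<0$ throughout, the double bang is the unique minimum.

As $T\to0$, $\xi$ converges uniformly over schedules to $\xi_0=\langle[[H_0,H_1],O]\rangle$. For the fidelity, this number can be negative. Take

$$H_0=\begin{pmatrix}2&-3&1\\-3&6&-3\\1&-3&2\end{pmatrix},\qquad H_1=\mathrm{diag}(0,1,4),\qquad O=\mathrm{diag}(1,0,0).$$

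The eigenvalues of $H_0$ are $0,1,9$, and $\phi=(1,1,1)/\sqrt3$. We find $\xi_0=-2\,\mathrm{Re}\langle OH_0H_1\rangle=-2/3$. For all sufficiently small $T$ the target is out of reach, yet the double bang is the *worst* schedule. The statement of Ref. [9] therefore needs additional hypotheses.

For $O=-H_1$, on the other hand,

$$\xi_0=2\langle H_1(H_0-E_0)H_1\rangle\ge0, \tag{2}$$

where $E_0$ is the ground energy of $H_0$. The difficulty is to keep $\xi$ positive for a time that does not shrink as the system grows.

## III. OPTIMAL SOLUTION FOR ISING PROBLEMS

Let $X_i,Y_i,Z_i$, also written $\sigma_i^x,\sigma_i^y,\sigma_i^z$, be the Pauli matrices of $n$ qubits. Consider

$$H_0=-\Gamma\sum_iX_i,\qquad H_1=\sum_{i<j}J_{ij}Z_iZ_j+\sum_ih_iZ_i\ne0,$$

with $\Gamma>0$ and $\phi=|+\rangle^{\otimes n}$. The matrix $J$ is real and symmetric with zero diagonal. Its spectral norm is $\|J\|$, and the Euclidean norm of its $i$th row is $|J_i|\le\|J\|$. Define

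$$\Lambda=\max\{\Gamma,\ \|J\|,\ \max_i|h_i|\},\qquad W^2=\sum_i\big(h_i^2+|J_i|^2\big),\qquad \tau=\Lambda T .$$

**Theorem 1.** *Let $O=-H_1$ and $\tau\le1/40$. For every schedule and every $t$,*

$$\left|\frac{\xi(t)}{4\Gamma W^2}-1\right|\le32\tau\le\frac45 . \tag{3}$$

*Consequently, the double bang is the unique global minimizer of the final energy.*

In the SK model, $h=0$ and the $J_{ij}$ are independent centered Gaussians of variance $1/n$, so $\|J\|\to2$ in probability. For $\Gamma\le2$, Theorem 1 applies to any fixed $T<1/80$ with probability tending to one.

The usual Lieb–Robinson estimates involve the row sums $\sum_j|J_{ij}|$, which grow as $\sqrt n$ in this model. We therefore need a different bound.

### A commutator bound governed by the spectral norm

Set $d_i^0A=A$ and $d_i^aA=\frac12[\sigma_i^a,A]$ for $a=x,y,z$. For $\alpha\in\{0,x,y,z\}^n$, let $d^\alpha=\prod_id_i^{\alpha_i}$, and let $|\alpha|$ count the nonzero entries. For an operator $A$ and a vector $\psi$, define

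$$\mathcal N_r(A,\psi)=\sum_\alpha r^{2|\alpha|}\,\|(d^\alpha A)\psi\|^2 .$$

Related weighted norms bound scrambling at infinite temperature [10], and spectral conditions on $J$ are familiar for classical Ising models [11]. Here the bound must hold in an arbitrary pure state. We use a decreasing weight, as in Ovsyannikov's proof of the Cauchy–Kovalevskaya theorem.

**Lemma.** *Let $V$ be the propagator from time $t$ to time $s$, in either order, and suppose $4\Lambda|s-t|<\pi/4$. For all $A$ and $\psi$,*

$$\mathcal N_{r}(VAV^\dagger,V\psi)\le\mathcal N_1(A,\psi),\qquad r=\tan\!\big(\pi/4-4\Lambda|s-t|\big).$$

*Proof.* The argument is unchanged under $H\to-H$, so assume $s\ge t$. Regard $\Psi=VAV^\dagger\otimes V\psi$ as a vector in $\bigotimes_i(M_2\otimes\mathbb C^2)$, where $M_2$ is the space of $2\times2$ matrices. It obeys

$$i\dot\Psi=(\mathsf L_H-\mathsf R_H+\mathsf S_H)\Psi .$$

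Here $\mathsf L$ and $\mathsf R$ multiply the operator factor from the left and right, and $\mathsf S$ acts on the vector factor. On one site, define

$$\zeta^b=\mathsf L_{\sigma^b}-\mathsf R_{\sigma^b}+\mathsf S_{\sigma^b},\qquad p=\mathsf S_Z-\mathsf R_Z,\qquad q=\mathsf L_Z-\mathsf R_Z .$$

The fields contribute real multiples of $\zeta_i^b$ to the generator. For the couplings, expanding the right side verifies the identity

$$\mathsf L_{Z_iZ_j}-\mathsf R_{Z_iZ_j}+\mathsf S_{Z_iZ_j}=\zeta_i^z\zeta_j^z-p_iq_j-q_ip_j. \tag{4}$$

Now map the one-site space linearly to $(\mathbb C^2)^4$ by

$$A\otimes\psi\mapsto(v_0,v_x,v_y,v_z),\qquad v_0=A\psi,\quad v_a=\tfrac r2[\sigma^a,A]\psi .$$

The $n$-fold tensor product of this map sends $\Psi$ to a vector $\mathbf v$ with $\|\mathbf v\|^2=\mathcal N_r$. Let $\Pi$ project onto the components $x,y,z$. We compute the three one-site maps in these components.

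(i) By the Jacobi identity, $\zeta^b$ acts as

$$v_0\mapsto\sigma^bv_0,\qquad v_a\mapsto\sigma^bv_a+2i\sum_c\epsilon_{abc}v_c .$$

This operator is Hermitian.

(ii) The map $p$ sends $v_0$ to zero and $v_a$ to $-\frac r2A[\sigma^a,Z]\psi$. Thus

$$pv=\big(0,\ i(rYv_0-2v_y),\ -i(rXv_0-2v_x),\ 0\big).$$

It follows that $p=\Pi p$ and $\|p\|^2\le4+2r^2$, so $pp^\dagger\le(4+2r^2)\Pi$.

(iii) The identity $[\sigma,[Z,A]]=\sigma[Z,A]+Z[\sigma,A]-[Z\sigma,A]$ gives

$$qv=\big(2v_z/r,\ w+Xv_z,\ iZ(w-Xv_z),\ 2Zv_z\big),\qquad w=Zv_x-iv_y .$$

Hence $\|qv\|^2=(6+4/r^2)\|v_z\|^2+2\|w\|^2$, so $q^\dagger q\le(6+4/r^2)\Pi$.

Let $r$ depend on $s$. The terms built from $\zeta$ do not change $\|\mathbf v\|$. Equation (4) and the Cauchy–Schwarz inequality then give

$$\frac12\frac{d}{ds}\|\mathbf v\|^2\le\|J\|\Big(\sum_i\|p_i^\dagger\mathbf v\|^2\Big)^{1/2}\Big(\sum_j\|q_j\mathbf v\|^2\Big)^{1/2}+\frac{\dot r}{r}\sum_i\|\Pi_i\mathbf v\|^2 .$$

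Since $(4+2r^2)(6+4/r^2)\le16(1+r^2)^2/r^2$, the right side is at most

$$\frac{4\Lambda(1+r^2)+\dot r}{r}\sum_i\|\Pi_i\mathbf v\|^2 .$$

This vanishes for the stated $r(s)$. ∎

### Proof of Theorem 1

Introduce the operators

$$B_i=h_i+\sum_jJ_{ij}Z_j,\quad C_i=\sum_jJ_{ij}Y_j,\quad \nu_i=\frac{1-X_i}2,\quad G=\sum_iY_iB_i .$$

They satisfy $K=-2\Gamma G$ and $[G,H_1]=2i\sum_iX_iB_i^2$. The Heisenberg equations give

$$\dot B_i=-2\Gamma\varepsilon_0C_i,\qquad \dot\nu_i=\varepsilon_1Y_iB_i,\qquad \dot H_1=\varepsilon_0K. \tag{5}$$

Integrating the last equation from $t$ to $T$, we obtain

$$\frac{\xi(t)}{4\Gamma}=\sum_i\|B_i(t)\phi\|^2-2\sum_i\|\nu_i(t)B_i(t)\phi\|^2+i\Gamma\int_t^T\varepsilon_0(s)\langle[G(t),G(s)]\rangle\,ds. \tag{6}$$

We estimate the three terms using

$$\nabla_s(A)^2=\sum_j\sum_{a=x,y,z}\big\|\tfrac12[\sigma_j^a(s),A]\phi\big\|^2 .$$

In the Lemma, the $\alpha=0$ terms on the two sides are equal. Also $r^{-2}\le\tan^2(\pi/4+0.1)<3/2$. Writing $\psi(t)$ for the evolved state, we therefore have, for any operator $P$ and all $s,t\in[0,T]$,

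$$\nabla_s(P(t))^2\le\frac32\sum_{\alpha\ne0}\|(d^\alpha P)\psi(t)\|^2. \tag{7}$$

In particular,

$$\nabla_0(B_i(t))^2\le3|J_i|^2,\qquad\nabla_0(C_i(t))^2\le3|J_i|^2. \tag{8}$$

**First term.** Let $b^2$ and $c^2$ be the maxima over $[0,T]$ of $\sum_i\|B_i(t)\phi\|^2$ and $\sum_i\|C_i(t)\phi\|^2$.

For any $A$ we have $(d_j^xA)\phi=-\nu_jA\phi$. Since $\sum_j\nu_j\ge1-|\phi\rangle\langle\phi|$, this implies

$$\|A\phi\|^2\le|\langle A\rangle|^2+\nabla_0(A)^2 .$$

The identity $Y_j=Y_j\nu_j+\nu_jY_j$ and Eq. (5) give

$$|\langle Y_j(t)\rangle|\le2\|\nu_j(t)\phi\|\le2\int_0^t\|B_j(s)\phi\|\,ds .$$

Thus $\sum_i\langle C_i(t)\rangle^2\le4\tau^2b^2$. Combining these facts with Eqs. (8) and (5),

$$c^2\le3W^2+4\tau^2b^2,\qquad \Big(\sum_i\|(B_i(t)-B_i)\phi\|^2\Big)^{1/2}\le2\tau c. \tag{9}$$

Because $\sum_i\|B_i\phi\|^2=W^2$, we get $b\le W+c/20$ and $c\le\sqrt3W+b/20$. These give the first bound below, and Eq. (9) then gives the others:

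$$b\le1.09W,\qquad c^2\le3.01W^2,\qquad b^2+c^2\le4.2W^2 .$$

In particular $2\tau c\le3.48\tau W$. The first term of Eq. (6) therefore lies between $(1-7\tau)W^2$ and $(1+8\tau)W^2$.

**Second term.** We first show that, for any $A$ and any real vector $u$,

$$\Big\|A\sum_ju_jZ_j\phi\Big\|\le|u|\big(\|A\phi\|+\sqrt3\,\nabla_0(A)\big). \tag{10}$$

Let $a^\dagger=\sum_ju_j(Z_j+iY_j)/2=\sum_ju_j|-\rangle\langle+|_j$. Then $a^\dagger\phi=\sum_ju_jZ_j\phi$, and $[a,a^\dagger]=\sum_ju_j^2X_j\le|u|^2$. Split $\nabla_0(A)^2=\delta_x^2+\delta_y^2+\delta_z^2$ according to the Pauli label. We have

$$\|aA\phi\|\le\sum_j|u_j|\,\|\nu_jA\phi\|\le|u|\delta_x ,$$

so $\|a^\dagger A\phi\|\le|u|(\|A\phi\|+\delta_x)$. Also $\|[a^\dagger,A]\phi\|\le|u|(\delta_y+\delta_z)$. Adding these two bounds proves Eq. (10).

Equations (8) and (10), together with $|h_i|,|J_i|\le\Lambda$, yield

$$\|B_i(s)B_i\phi\|\le\Lambda\big(2\|B_i(s)\phi\|+3|J_i|\big).$$

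Since $\nu_iB_i\phi=0$, Eq. (5) gives

$$\|\nu_i(t)B_i(t)\phi\|\le\|(B_i(t)-B_i)\phi\|+\int_0^t\|B_i(s)B_i\phi\|\,ds .$$

The Euclidean norm over $i$ of the right side is at most $\tau(2c+2b+3W)\le8.66\tau W$. The second term of Eq. (6) thus lies between $-3.75\tau W^2$ and $0$.

**Third term.** For any $A$,

$$[A,G]=\sum_i\big([A,Y_i]B_i+C_i[A,Z_i]\big).$$

We apply this at time $s$ with the Hermitian operator $A=G(t)$ and find

$$|\langle[G(t),G(s)]\rangle|\le2\sqrt{b^2+c^2}\;\nabla_s(G(t)).$$

The first-order commutators of $G$ are

$$d_i^xG=i(Z_iB_i-Y_iC_i),\qquad d_i^yG=iX_iC_i,\qquad d_i^zG=-iX_iB_i .$$

They contribute at most $3(b^2+c^2)$ to the sum in Eq. (7).

At second order, a pair $i<j$ sees only the term $J_{ij}(Y_iZ_j+Z_iY_j)$. Six label pairs give norm $|J_{ij}|$, the pair $(x,x)$ gives at most $2|J_{ij}|$, and the other two give zero. The total is at most $10\sum_{i<j}J_{ij}^2\le5W^2$. All higher orders vanish.

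Hence $\nabla_s(G(t))^2\le26.4W^2$. The third term of Eq. (6) has modulus at most $2\sqrt{4.2\times26.4}\,\tau W^2\le21.1\tau W^2$.

Since $7+3.75+21.1<32$ and $8+21.1<32$, Eq. (3) follows. The Criterion completes the proof. ∎

### Sharpness

The order $1/\Lambda$ cannot be improved. For one spin, the double bang returns to the initial state at $T=\pi/\sqrt{\Gamma^2+h_1^2}$. For one bond without fields, it does so at $T=\pi/\sqrt{4\Gamma^2+J_{12}^2}$. In both cases, switching off halfway gives a lower energy, and the same is true for any number of disjoint copies. The best constant in Theorem 1 thus lies between $1/40$ and $\pi$.

Nor can $\|J\|$ be replaced by the smaller quantity $\max_i|J_i|$. Take $h=0$ and $J_{ij}=\lambda/n$ with $\lambda>0$. Put $M_a=n^{-1/2}\sum_i\sigma_i^a$ and $N=\sum_i\nu_i$.

The double bang conserves $\|(2\Gamma N+\lambda M_z^2/2)\psi\|^2\le3\lambda^2/4$. Also $\{N,M_z^2\}=2M_zNM_z-\frac2n\sum_iX_i\ge-2$. Therefore $\|N\psi\|$ is bounded independently of $n$. The equations of motion are

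$$\dot M_z=-2\Gamma M_y,\qquad \dot M_y=2(\Gamma+\lambda)M_z-\frac{2\lambda}{n}\{M_z,N\},$$

and the last term has norm $O(n^{-1/2})$ when applied to the state. Using $M_y\phi=-iM_z\phi$, we obtain

$$\lim_{n\to\infty}\langle H_1(T)\rangle=-\frac{\lambda^2\sin^2\Omega T}{2(\Gamma+\lambda)},\qquad\Omega=2\sqrt{\Gamma(\Gamma+\lambda)} .$$

For large $n$ the double bang is suboptimal at $T=\pi/\Omega$. This time is arbitrarily small for large $\lambda$, although $|J_i|\to0$ as $n\to\infty$.

## IV. GROUND-STATE PROBABILITY

We now turn to the objective used in Ref. [9]. Keep the transverse-field driver and let $H_1=f(Z)\neq0$, where

$$f(z)=\sum_{1\le|A|\le k}J_Az^A,\qquad z^A=\prod_{i\in A}z_i,\qquad z\in\{\pm1\}^n .$$

Let $\Delta_ig$ be the change in a function $g$ when spin $i$ is flipped. Define

$$\bar g=\sum_i\Delta_if,\qquad R=2\sum_A|A||J_A|,\qquad\Lambda_1=\max\Big\{k\Gamma,\ \max_i\sum_{A\ni i}|J_A|\Big\}.$$

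Let $\kappa\in[0,1]$ be the minimum of $\bar g(z)/R$ over the ground states $z$.

**Theorem 2.** *If $0<\Lambda_1T\le\sqrt\kappa/6$, the double bang uniquely maximizes the probability of measuring a ground state.*

The window is independent of $n$ whenever $\Lambda_1$ and $1/\kappa$ are bounded, even if the probability itself is exponentially small. For a unique ground state with gap $\gamma$, we have $\kappa\ge\gamma/(2\Lambda_1)$.

For weighted MaxCut with maximum degree $D$, we have $\kappa=|\min f|/\sum_A|J_A|\ge1/(D+1)$. Indeed, Vizing's theorem supplies a matching that carries this fraction of the total weight. One satisfies its edges and randomizes all remaining signs.

*Proof.* We use an exponential form of the wave function, following Kirkwood and Thomas [12]. For $g=\sum_Ag_Az^A$ and $\mu\ge0$, let $\|g\|_\mu=\sum_A|g_A|e^{\mu|A|}$. This norm is submultiplicative and invariant under spin flips. It satisfies

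$$\|\Delta_ie^g\|_\mu\le e^{\|g\|_\mu}\|\Delta_ig\|_\mu,\qquad\sum_j\|\Delta_jg\|_\mu=2\partial_\mu\|g\|_\mu. \tag{11}$$

Put $\rho=\ln2/(4\Lambda_1T)$, so that $\rho^{-2}<\kappa\le1$. Consider $\dot\psi=-\eta H\psi$ for complex $\eta$ with $|\eta|\le\rho$. The physical value is $\eta=i$. Writing $\psi_t(z)=2^{-n/2}e^{S_t(z)}$ gives

$$\dot S=\eta\Big(\Gamma\varepsilon_0\sum_je^{\Delta_jS}-\varepsilon_1f\Big),\qquad S_0=0 .$$

Choose $\mu(t)=4\rho\Gamma(T-t)$. Then $e^{k\mu(t)}\le2^{1-t/T}$ and $\|\Delta_if\|_{\mu(t)}\le4\Lambda_1$. As long as all $\|\Delta_jS\|_{\mu(t)}\le\ln2$, Eq. (11) gives

$$\frac d{dt}\|\Delta_iS\|_{\mu(t)}\le(\dot\mu+4\rho\Gamma)\,\partial_\mu\|\Delta_iS\|_\mu+4\rho\Lambda_1=\frac{\ln2}T .$$

By continuity, $S$ exists on all of $[0,T]$ and $\|\Delta_iS_t\|_{\mu(t)}\le(t/T)\ln2$. In particular, no amplitude vanishes.

Fix $t$. We have $[H_0,H_1]\psi_t=-\Gamma g_t\psi_t$, where $g_t=\sum_ie^{\Delta_iS_t}\Delta_if$. For $s\ge t$, define $g_s$ by requiring $g_s\psi_s$ to solve the same evolution equation as $\psi_s$. Then

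$$\dot g_s=\eta\Gamma\varepsilon_0\sum_je^{\Delta_jS_s}\Delta_jg_s .$$

By Eq. (11) and the choice of $\mu$, the sum $\|g_s-\bar g\|_{\mu(s)}+\|\bar g\|_{\mu(s)}$ is nonincreasing. At $s=t$ it is at most $2^{t/T}2^{1-t/T}R=2R$. Since $\|\bar g\|_0=R$, we conclude that $|g_T(z)-\bar g(z)|\le R$.

The function $g_T(z)-\bar g(z)$ is analytic in $\eta$, real for real $\eta$, and zero at $\eta=0$. Its real part at $\eta=i$ therefore equals its even part, which has a double zero at the origin. Schwarz's lemma gives

$$|\mathrm{Re}\,g_T(z)-\bar g(z)|\le R\rho^{-2}<\kappa R\qquad(\eta=i).$$

Finally, for the projector onto the ground space, the definition of $\xi$ reads

$$\xi(t)=2\Gamma\sum_{z\ \mathrm{ground}}|\psi_T(z)|^2\,\mathrm{Re}\,g_T(z).$$

This is positive, so the Criterion applies. ∎

## V. QUANTUM APPROXIMATE OPTIMIZATION ALGORITHM

Standard annealing and QAOA with positive angles obey $\varepsilon_0+\varepsilon_1=1$. A best schedule in this class exists by Filippov's theorem.

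Suppose $\xi>0$ for all schedules. The gradient within this class is $\Phi_0-\Phi_1$, and its time derivative is $\xi$. An optimal schedule therefore applies $H_1$ and then $H_0$, with at most one switch. Both pulses have positive length, because one pulse alone gains nothing, whereas Eq. (1) shows that $\varepsilon_0=\varepsilon_1=1/2$ gives a gain.

Thus, in the windows of Theorems 1 and 2, *every optimal single-control schedule is depth-one QAOA*. Its control Hamiltonian $\varepsilon_0\Phi_0+\varepsilon_1\Phi_1$ equals $\Phi_1(0)>0$.

By Eq. (2), the same holds for the energy of arbitrary Hamiltonians at small enough $T$, provided $\phi$ is a nondegenerate ground state of $H_0$ and not an eigenvector of $H_1$. This is a sufficient condition of the kind asked for in Ref. [6].

To quantify the benefit of the second control, define

$$\mathcal A[\varepsilon]=\int_0^Tdt\int_0^tds\,\varepsilon_0(t)\varepsilon_1(s).$$

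Its gradients are those of Eq. (1) with $\xi=1$. When the controls are increased pointwise, the increment of $\mathcal J$ therefore lies between $\inf\xi$ and $\sup\xi$ times that of $\mathcal A$.

The double bang has $\mathcal A=T^2/2$. A single control has $\mathcal A\le\int\varepsilon_0\int\varepsilon_1\le T^2/4$, with equality for two equal pulses. Under the hypotheses of Theorem 1, the final energies thus obey

$$E_{\text{single control}}-E_{\text{double bang}}\ge(1-32\tau)\,\Gamma W^2T^2 .$$

This holds for QAOA of any depth with total time $T$, and the gap is extensive for the SK model. As $\tau\to0$, the ratio of the two optimal energy gains tends to 2, uniformly over all Ising problems.

## VI. TELEPORTATION PROTOCOL AND ISING RING

Much longer windows are available when the dynamics splits into two-level systems. Let $H_k=-\frac\omega2\mathbf n_k\cdot\boldsymbol\sigma$, with unit vectors $\mathbf n_k$ and $c=\mathbf n_0\cdot\mathbf n_1\in(-1,1)$. The two ground states have overlap $x=\sqrt{(1+c)/2}$.

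For $c=0$, the Bloch equations are those of the three-level problem whose minimum-time synthesis is given in Ref. [13]. The following argument covers every angle.

**Theorem 3.** *For $\omega T<\min\{\pi,\pi/(2x)\}$, the double bang uniquely maximizes the fidelity, and*

$$F_{\max}(T)=x^2+(1-x^2)\sin^2(x\omega T). \tag{12}$$

*Proof.* Set $\omega=1$. The double bang attains the right side of Eq. (12). Since $F_{\max}$ is continuous, it suffices to treat times at which $F_{\max}<1$: the formula then prevents it from reaching 1 inside the window.

Take an optimal schedule. The Pauli algebra gives

$$\dot\xi=\varepsilon_0(\Phi_1-c\Phi_0)-\varepsilon_1(\Phi_0-c\Phi_1).$$

The triple $(\Phi_0,\Phi_1,\xi)$ never vanishes, because $H_0,H_1,K$ span the traceless Hermitian matrices and $0<F_{\max}<1$. Optimality requires $\varepsilon_k=1$ where $\Phi_k>0$, and $\varepsilon_k=0$ where $\Phi_k<0$. Hence $\mathcal H=\max(\Phi_0,0)+\max(\Phi_1,0)$ is constant.

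*Case $\mathcal H=0$.* The two gradients cannot both be negative. Otherwise the triple would be frozen at all times, contradicting $\Phi_0(0)=0$.

Where $\Phi_1<0$, we have $\Phi_0=\varepsilon_1=0$, and $(\Phi_1,\xi)$ rotates at angular speed at most 1. Leaving zero and returning would take time at least $\pi$. Since $\Phi_1(T)=0$, the gradient $\Phi_1$ can be negative only on an initial interval. Likewise, $\Phi_0$ can be negative only on a final interval.

In between, both gradients vanish and $\xi\ne0$, so both controls vanish. The schedule applies only $H_0$ and then only $H_1$. It gains nothing, which contradicts optimality.

*Case $\mathcal H>0$.* Rescale the triple so that $\mathcal H=1$. The point $(\Phi_0,\Phi_1)$ starts at $(0,1)$ and ends at $(1,0)$. It must cross the open segment between these points during some interval $(t_1,t_2)$.

There both controls equal 1, and $y=\Phi_0-\Phi_1$ obeys $\dot y=2\xi$ and $\ddot y=-4x^2y$. With $v=\xi(t_1)\ge0$, the crossing takes the time

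$$t_2-t_1=\frac{\pi}{2x}-\frac1x\arctan\frac vx .$$

Since $T<\pi/(2x)$, we have $v>0$.

Suppose $t_1>0$. Then $\Phi_0<0$ just before $t_1$, where the controls are $(0,1)$ and $\ddot\Phi_0=c-\Phi_0$. Thus $\Phi_0(t_1-u)=c(1-\cos u)-v\sin u$. Because $\Phi_0(0)=0$, this excursion begins at a zero of $\Phi_0$. Its length is $2\,\mathrm{arccot}(c/v)$.

If $c\le0$, that length is at least $\pi>T$. If $c>0$, then $x>1/2$ and $c\le x$, so the length is at least $x^{-1}\arctan(v/x)$. Adding the crossing time gives $T\ge\pi/(2x)$. Both are impossible, so $t_1=0$. Reversing time and exchanging the indices gives $t_2=T$. ∎

The teleportation protocol [9,14] has

$$H_0=-\omega_0(X_2X_3+Z_2Z_3),\qquad H_1=-\omega_0(X_1X_2+Z_1Z_2).$$

The pairs $(X_2X_3,Z_1Z_2)$, $(Z_2Z_3,X_1X_2)$ and $(X_1X_2X_3,Z_1Z_2Z_3)$ define three independent qubits. The last one holds the teleported state and does not evolve. Each of the others satisfies Theorem 3 with $\omega=2\omega_0$ and $x=1/\sqrt2$. Therefore

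$$F_{\max}(T)=\tfrac14\big[1+\sin^2(\sqrt2\,\omega_0T)\big]^2,\qquad T\le T_c=\frac{\pi}{2\sqrt2\,\omega_0}.$$

This agrees with the value $T_c\approx1.11/\omega_0$ found numerically in Ref. [9].

Finally, take an even ring with $H_0=-\Gamma\sum_iX_i$ and $H_1=-\Gamma\sum_iZ_iZ_{i+1}$. The Jordan–Wigner transformation reduces the evolution to $n/2$ independent two-level systems [15]. They have $\omega=4\Gamma$ and $c=\cos[(2m-1)\pi/n]$, for $m=1,\dots,n/2$.

For $T\le\pi/(8\Gamma)$, Theorem 3 applies to all of them at once. The double bang is then the unique optimum for both the energy and the ground-state probability, at every even $n$.

## VII. CONCLUSIONS

Being too short to reach the target does not by itself make an evolution time favor the double bang. For the energy of any Ising problem, however, this schedule is the unique global optimum up to a time set by the fields and the spectral norm of the couplings. That includes dense spin glasses, and the order of the time is sharp in the worst case. In the same window, the double bang beats every single-control schedule by an explicit margin. A corresponding statement holds for the ground-state probability of local problems.

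These are short-time results, and they do not imply efficient ground-state preparation. The constant $1/40$ has not been optimized, and the ring shows that particular models allow much longer times. The best universal constant remains open, as does a size-independent window for the ground-state probability of dense spin glasses.

## References

[1] T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).

[2] E. Farhi, J. Goldstone and S. Gutmann, arXiv:1411.4028.

[3] A. Callison, N. Chancellor, F. Mintert and V. Kendon, New J. Phys. **21**, 123022 (2019).

[4] Z.-C. Yang, A. Rahmani, A. Shabani, H. Neven and C. Chamon, Phys. Rev. X **7**, 021027 (2017).

[5] L. T. Brady, C. L. Baldwin, A. Bapat, Y. Kharkov and A. V. Gorshkov, Phys. Rev. Lett. **126**, 070505 (2021).

[6] L. Campos Venuti, D. D'Alessandro and D. A. Lidar, Phys. Rev. Applied **16**, 054023 (2021); arXiv:2107.03517.

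[7] L. Gerblich *et al.*, arXiv:2407.06663.

[8] S. Boulebnane, J. Sud, R. Shaydulin and M. Pistoia, arXiv:2503.09563.

[9] M. E. F. Fernandes, E. F. de Lima and L. K. Castelano, arXiv:2110.13852.

[10] C. Yin and A. Lucas, arXiv:2005.07558.

[11] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[12] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[13] U. Boscain, T. Chambrion and G. Charlot, arXiv:quant-ph/0409022.

[14] D. Bacon and S. T. Flammia, Phys. Rev. Lett. **103**, 120504 (2009).

[15] Z. Wang, S. Hadfield, Z. Jiang and E. G. Rieffel, Phys. Rev. A **97**, 022304 (2018).
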